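\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\BO}{\mathrm{BO}}
\newcommand{\MO}{\mathrm{MO}}

\begin{document}

\title[A corrected classification for cohomology $\CP^3\times S^7$'s]{A corrected classification for smooth manifolds with the cohomology ring of $\CP^3\times S^7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify simply connected closed smooth $13$-manifolds with the cohomology ring of $\CP^3\times S^7$ up to homeomorphism and homotopy equivalence, and in many cases up to diffeomorphism, using a single bordism group. A theorem of Shen asserts that the first Pontrjagin class $p_1$ is the only invariant needed. We prove all of its assertions for $p_1\not\equiv 0,5,7\pmod 8$, and show that the theorem is false in the three remaining classes. There, each value of $p_1$ is taken by exactly two homeomorphism types, and these are not homotopy equivalent.
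\end{abstract}

\maketitle

\section{Introduction}

A basic question of geometric topology asks which invariants must be added to the cohomology ring in order to determine a manifold. Wall answered it for highly connected manifolds \cite{Wall62} and for spin $6$-manifolds with torsion-free homology \cite{Wall66}, and Barden \cite{Barden} for simply connected $5$-manifolds. In dimension $7$, Kreck and Stolz \cite{KS} treated a class containing the Aloff--Wallach spaces, and Wang \cite{Wang} treated spin manifolds with the cohomology ring of $\CP^2\times S^3$.

Homology and cohomology have integer coefficients when none are shown.

By a \emph{cohomology $\CP^3\times S^7$} we mean a simply connected, closed, smooth $13$-manifold $M$ with
$$H^*(M)\cong\Z[x,y]/(x^4,y^2),\qquad |x|=2,\quad |y|=7.$$
Examples are the linear $S^7$-bundles over $\CP^3$ and the free circle quotients of $S^7\times S^7$, which occur in Riemannian geometry \cite{WZ,Kerin}. The class $x^2$ does not depend on the sign of $x$, so we identify $p_1(M)$ with its coefficient on $x^2$. The symbol $\Sigma^n$ denotes a homotopy $n$-sphere, and $\Theta_n$ is the group of these \cite{KM}.

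The main theorem of Shen \cite[Theorem 1.1]{Shen25} makes five assertions about two such manifolds $M$ and $M'$.
\begin{enumerate}
\item[(S1)] They are homeomorphic exactly when $p_1(M)=p_1(M')$.
\item[(S2)] If $p_1(M)=p_1(M')$ is odd, $M$ is diffeomorphic to some $M'\#\Sigma^{13}$.
\item[(S3)] If $p_1(M)=p_1(M')$ is prime to $6$, they are diffeomorphic.
\item[(S4)] They are homotopy equivalent exactly when $p_1(M)\equiv p_1(M')\pmod{24}$.
\item[(S5)] If $p_1(M)=p_1(M')\equiv4\pmod{24}$, they are diffeomorphic.
\end{enumerate}
This theorem cannot be proved as stated, because \emph{each of} (S1)--(S4) \emph{has counterexamples}. One invariant is missing. Regard $x$ as a map $M\to\CP^\infty$. Put $\delta(M)=0$ if this map can be deformed into $\CP^4$, and $\delta(M)=1$ otherwise. Clearly $\delta$ is a homotopy invariant. The corrected statement is as follows.

\begin{theorem}\label{main}
Let $M$ and $M'$ be cohomology $\CP^3\times S^7$'s.
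\begin{enumerate}
\item $M$ and $M'$ are homeomorphic if and only if $p_1(M)=p_1(M')$ and $\delta(M)=\delta(M')$.
\item If these equalities hold and $p_1(M)\not\equiv2\pmod4$, then $M$ is diffeomorphic to $M'\#\Sigma^{13}$ for some $\Sigma^{13}$.
\item If in addition $3\nmid p_1(M)$, then $M$ is diffeomorphic to $M'$.
\item $M$ and $M'$ are homotopy equivalent if and only if $p_1(M)\equiv p_1(M')\pmod{24}$ and $\delta(M)=\delta(M')$.
\item The pair $(p_1,\delta)=(p,0)$ occurs for every integer $p$. The pair $(p,1)$ occurs if and only if $p\equiv0,5$ or $7\pmod8$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Assertion {\rm(S5)} is true. Assertions {\rm(S1)--(S4)} are true whenever $p_1(M)\not\equiv0,5,7\pmod8$. Each of them fails for every other value of $p_1(M)$ to which it applies. For instance, all four fail for $p_1(M)=5$.
\end{corollary}

The condition $\delta(M)=0$ comes from Shen's earlier paper \cite{Shen24}, where it is called the existence of a \emph{restriction lift}. That paper obtains (1)--(4) for nonspin manifolds with $\delta=0$, and conjectures that $\delta$ always vanishes. Item (5) disproves the conjecture. In \cite{Shen25} the hypothesis is removed by means of Proposition 2.4 there, whose proof treats the two projections of $S^7\times S^7$ as equivariant for an arbitrary free circle action. This is the step that fails. The projections are equivariant for diagonal linear actions, and Shen and Su \cite{ShenSu} have recently classified the quotients of those actions, with smooth results in dimension $13$ for $p_1\not\equiv2\pmod4$.

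Like these three papers, we use Kreck's modified surgery \cite{Kreck} and the known string bordism groups of a point. The normal structure is that of \cite{Shen25}, and Proposition \ref{unique} and the nonspin case of Proposition \ref{lower} are essentially in \cite{Shen24}. We prove them afresh, and use no result of \cite{Shen24,Shen25,ShenSu}. The argument is simpler in three respects.
\begin{itemize}
\item All the smooth statements follow from one short exact sequence argument, Proposition \ref{lower}. It replaces both the Adams spectral sequence calculations of \cite{Shen24} and the study of self-equivalences, based on \cite{BKS}, that is used for (S5) in \cite{Shen25}.
\item For homeomorphisms, one change of smooth structure replaces PL bordism and PL surgery.
\item For homotopy equivalences, one explicit fibre homotopy trivial bundle replaces the homotopy classification of sphere bundles.
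\end{itemize}
The longest calculation, Proposition \ref{upper}, takes the place of the invalid step.

Section \ref{prelim} collects the homotopy theory we need. Section \ref{normal} reduces the classification to a bordism group, which is studied in Section \ref{filt}. Section \ref{smooth} changes a smooth structure, and Section \ref{proofs} proves Theorem \ref{main} and Corollary \ref{cor}. Section \ref{G2} gives a counterexample to (S1) and (S4) that does not depend on Proposition \ref{upper}.

\section{Preliminary}\label{prelim}

Let $\eta$ and $\nu$ generate $\pi_1^s=\Z_2$ and $\pi_3^s=\Z_{24}$. Other stable elements have Toda's names \cite{Toda}. Let $R=\MO\langle8\rangle$ be the string bordism spectrum, and write $R_i=\pi_i(R)$ and $R_i(X)=\pi_i(R\wedge X)$. For $i\le14$ the groups $R_i$ agree with $\pi_i(\mathrm{tmf})$ \cite{Hill}, and the following facts are standard \cite{Giambalvo,Bauer,BR}.
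\begin{center}\small
\setlength{\tabcolsep}{4pt}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|c|c|c|c|c|c|}
\hline
$i$&0&1&2&3&4&5&6&7&8&9&10&11&12&13&14\\ \hline
$R_i$&$\Z$&$\Z_2$&$\Z_2$&$\Z_{24}$&0&0&$\Z_2$&0&$\Z\oplus\Z_2$&$\Z_2^2$&$\Z_6$&0&$\Z$&$\Z_3$&$\Z_2$\\ \hline
\end{tabular}
\end{center}
\begin{enumerate}
\item[(R1)] The unit $\pi_i^s\to R_i$ is bijective for $i\le6$ and $i=10,13$. The elements $\nu^2$, $\epsilon$, $\nu^3$, $\beta_1$, $\nu\beta_1$, $\kappa$, of degrees $6,8,9,10,13,14$, are nonzero in $R_*$.
\item[(R2)] $R_9=\eta R_8$. The map $\eta:R_9\to R_{10}$ has kernel $\{0,\nu^3\}$, and its image is the $2$-torsion subgroup.
\item[(R3)] The Atiyah--Bott--Shapiro map $R\to ko$ is injective on $R_{12}$ and on the $2$-torsion of $R_{10}$.
\end{enumerate}

Write $C\alpha$ for the cone of $\alpha\in\pi_*^s$. Suppose that $\tilde\beta\in\pi_*(C\alpha)$ projects to $\beta$ on the top cell, and that $\beta\gamma=0$. Then $\tilde\beta\gamma$ is, up to sign, an element of the Toda bracket $\langle\alpha,\beta,\gamma\rangle$ on the bottom cell \cite[Proposition 1.8]{Toda}. We need three brackets from \cite{Toda}:
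\begin{equation}\label{brackets}
\langle\eta,2,\nu^2\rangle=\{\epsilon,\epsilon+\eta\sigma\},\qquad
\langle\nu,\eta,\nu\rangle=\{\epsilon+\eta\sigma\},\qquad
\langle\alpha_1,\alpha_1,\alpha_1\rangle=\{\beta_1\}.
\end{equation}
The last is $3$-local, with $\alpha_1=\pm\nu$. Since $R_7=0$, the first two have the single value $\epsilon$ in $R_8$.

Let $L$ be the complex line bundle over $\CP^\infty$ whose first Chern class is the generator $x$. The next lemma is classical; compare \cite{Mosher}.

\begin{lemma}\label{cells}
For $n\in\Z$, the Thom spectrum of $nL$ over $\CP^2$, with its bottom cell placed in dimension $0$, has the form
$$S^0\cup_{\eta\vee c\nu}(e^2\vee e^4)\quad(n\text{ odd}),\qquad
(S^0\vee S^2)\cup_{(c\nu,\eta)}e^4\quad(n\text{ even}).$$
In any such description, $3\mid c$ if and only if $3\mid n$, and
$$\begin{array}{c|cccccccc}
n\bmod8&0&1&2&3&4&5&6&7\\ \hline
\gcd(c,4)&4&2&1&1&2&4&1&1
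\end{array}$$
\end{lemma}

\begin{proof}
If $U$ is the Thom class, then $\mathrm{Sq}^2U=nxU$ and $\mathrm{Sq}^2(xU)=(n+1)x^2U$. This gives the two forms. Complex $K$-theory has classes $\mu_i$ with Chern character $(e^x-1)^{n+i}x^{-n}U$, so
$$\mathrm{ch}\,\mu_0=\Big(1+\frac n2x+\frac{n(3n+1)}{24}x^2\Big)U,\qquad
\mathrm{ch}\,\mu_1=\Big(x+\frac{n+1}2x^2\Big)U.$$
For odd $n$, restrict $\mu_0$ to the subcomplex $C(c\nu)$. This shows that $c\nu$ has complex $e$-invariant $n(3n+1)/24$. For even $n$, the class $\mu_0-\frac n2\mu_1$ vanishes on $S^2$, so it comes from the quotient $C(c\nu)$. It gives the $e$-invariant $-n(3n+5)/24$. The complex $e$-invariant of $\nu$ has order $12$ in $\Q/\Z$ \cite{Adams}. Hence, modulo $12$, the number $c$ is a unit multiple of $n(3n+1)/2$ or of $n(3n+5)/2$, respectively. The claims follow.
\end{proof}

The following construction is due to Petrie; see \cite{MP}.

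\begin{lemma}\label{petrie}
The virtual bundle $\zeta=L+L^{\otimes6}-L^{\otimes2}-L^{\otimes3}$ over $\CP^\infty$ is stably fibre homotopy trivial, and $p_1(\zeta)=24x^2$.
\end{lemma}

\begin{proof}
The self-map $(z,w)\mapsto(\bar zw,z^3+w^2)$ of $\mathbb C^2$ is proper. It is $S^1$-equivariant for the weights $(2,3)$ on the source and $(1,6)$ on the target. The regular value $(0,1)$ has three positive preimages $(z,0)$ and two negative preimages $(0,w)$, so the degree is one. The map therefore induces a fibre homotopy equivalence between the fibrewise one-point compactifications of $L^{\otimes2}\oplus L^{\otimes3}$ and $L\oplus L^{\otimes6}$. Finally, $1+36-4-9=24$.
\end{proof}

\section{The normal $B$-structure and surgery}\label{normal}

Fix an integer $p$, and let $\xi$ be $-pL$, normalized to have rank $0$. Let $B=\BO\langle8\rangle\times\CP^\infty$, with the map to $\BO$ that classifies the sum of the universal bundle and $\xi$. Note that $H_i(B)=H_i(\CP^\infty)$ for $i\le7$. If $T$ is the Thom spectrum of $\xi$, the bordism group of closed $13$-manifolds with normal $B$-structure is
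$$\Omega=\Omega_{13}^{\mathrm O\langle8\rangle}(\xi)=R_{13}(T).$$

Let $M$ be a cohomology $\CP^3\times S^7$ with $p_1(M)=p$ and stable normal bundle $\mathcal N_M$. Let $f:M\to\CP^\infty$ represent a generator of $H^2(M)$. Since $p_1\equiv w_2^2\pmod2$, we have $w_2(M)=px$. Thus $\mathcal N_M-f^*\xi$ is spin and has $p_1=0$. As $H^4(M)$ is torsion-free, its class $p_1/2$ also vanishes, so it lifts to $\BO\langle8\rangle$. Together with $f$, a lift defines a normal $B$-structure $M\to B$, which is an isomorphism on $H_i$ for $i\le6$. We always give $M$ a structure of this kind, chosen arbitrarily, and write $[M]\in\Omega$.

Let $M_p$ be the sphere bundle of a real vector bundle of rank $8$ over $\CP^3$ that is stably $(p-4)L$. By the Gysin sequence it is a cohomology $\CP^3\times S^7$. The disc bundle has stable tangent bundle $pL$. With the structure induced from the disc bundle,
\begin{equation}\label{model}
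p_1(M_p)=p,\qquad\delta(M_p)=0,\qquad[M_p]=0.
\end{equation}

\begin{lemma}\label{form}
Take coefficients in $\Z$ or in $\Q$. Let $W$ be a $B$-bordism between closed $13$-manifolds $N_0$ and $N_1$. Suppose that all three maps to $B$ are isomorphisms on $H_i$ for $i\le6$. Then $H_i(W,N_j)=0$ for $i\ne7$. Moreover, $H_7(W,N_0)$ and $H_7(W,N_1)$ are the same free quotient of $H_7(W)$, and the intersection form induces a unimodular skew-symmetric form on it.
\end{lemma}

\begin{proof}
The groups $H_i(W,N_j)$ vanish for $i\le6$. By the duality $H_i(W,N_j)\cong H^{14-i}(W,N_{1-j})$ they also vanish for $i\ge8$, and the two groups in degree $7$ are free and dual under intersection. Each $H_7(W,N_j)$ is the cokernel of $H_7(N_j)\to H_7(W)$. The group $H_7(N_j)$ is generated by $x^3\cap[N_j]$, and the fundamental classes of $N_0$ and $N_1$ are homologous in $W$. So the two cokernels coincide.
\end{proof}

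\begin{proposition}\label{unique}
If $M$ and $M'$ are cohomology $\CP^3\times S^7$'s with $[M]=[M']\in\Omega$, then they are diffeomorphic.
\end{proposition}

\begin{proof}
By surgery below the middle dimension \cite[Section 3]{Kreck}, there is a bordism $W$ for which $W\to B$ is $7$-connected. Lemma \ref{form} applies to it. Every class in $H_7(W)$ is spherical, because $\pi_8(B,W)\cong H_8(B,W)\to H_7(W)$ is onto. By the Whitney trick, a symplectic basis of $H_7(W,M)\cong\Z^{2g}$ is represented by $g$ disjoint pairs of embedded $7$-spheres, the two spheres of a pair meeting transversely in one point. Their normal bundles are trivial, since $\pi_6(\mathrm{SO}(7))=0$. Each pair therefore has a neighbourhood diffeomorphic to $S^7\times S^7$ minus a disc. Hence $W=W'\#\,g(S^7\times S^7)$, where $W'$ is simply connected and $H_*(W',M)=0$. Apply the $h$-cobordism theorem to $W'$.
\end{proof}

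\begin{proposition}\label{exist}
Every element of $\Omega$ is the class of a cohomology $\CP^3\times S^7$ with $p_1=p$.
\end{proposition}

\begin{proof}
We adapt the argument of Kervaire and Milnor \cite[Section 5]{KM}. Choose a representative $N$ for which $N\to B$ is $6$-connected. The group
$$K=\ker\big(H_6(N)\to H_6(B)=\Z\big)\cong H_7(B,N)\cong\pi_7(B,N)$$
is a direct summand of $H_6(N)$. We can do $B$-surgery on any $\lambda\in K$ \cite[Section 3]{Kreck}. If $N'$ is the result, the trace is $V\simeq N\cup e^7\simeq N'\cup e^7$. Thus $N'\to B$ is again $6$-connected, and
$$K/\langle\lambda\rangle\cong K'/\langle\lambda'\rangle,$$
where $K'$ is the new kernel and $\lambda'$ is the class of a meridian of the surgery sphere.

If $\lambda$ generates an infinite cyclic summand, some class in $H_7(N)$ has intersection number one with it, and so $\lambda'=0$. In this way we can make $K$ finite without changing its torsion subgroup.

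Now let $K$ be finite and $\lambda\ne0$. If $K'$ were finite, Lemma \ref{form} would give a nondegenerate skew-symmetric form on $H_7(V,N;\Q)=\Q$, which is impossible. Hence $\lambda'$ has infinite order. The torsion subgroup of $K'$ then embeds in $K/\langle\lambda\rangle$, so it is smaller than $K$.

Alternating the two steps, we reach $K=0$. Then $H^i(N)=H^i(\CP^\infty)$ for $i\le6$. By Poincar\'e duality, the remaining nonzero groups are copies of $\Z$ in degrees $7,9,11,13$, and some $y\in H^7(N)$ makes $x^3y$ a generator. It follows that $y$, $xy$ and $x^2y$ are generators too. The $B$-structure gives $p_1(N)=p$.
\end{proof}

\section{The filtration of $\Omega_{13}^{\mathrm O\langle8\rangle}(\xi)$}\label{filt}

The spectrum $T$ has one cell $e_j$ of dimension $2j$ for each $j\ge0$. Let $T^k=e_0\cup\dots\cup e_k$ be the part lying over $\CP^k$, and put $T_j^k=T^k/T^{j-1}$. Let $a_j\in\pi_{2j-1}(T^{j-1})$ be the attaching map of $e_j$. Up to suspension, $T_j^k$ is the Thom spectrum of $(j-p)L$ over $\CP^{k-j}$. Thus Lemma \ref{cells}, with $n=j-p$, describes $T_j^{j+2}$. We write $c_j$ for the corresponding number $c$.

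Let $F_k\subset\Omega$ be the image of $R_{13}(T^k)$. We study the filtration $F_0\subset F_4\subset\Omega$, beginning with the collapse map
$$q:R_{13}(T^3)\to R_{13}(T_2^3).$$

\begin{proposition}\label{lower}\leavevmode
\begin{enumerate}
\item Every element of $F_0$ is represented by a homotopy sphere. If $3\nmid p$, then $F_0=0$.
\item If $p\not\equiv2\pmod4$, then $F_4=F_0$.
\item If $p$ is even, then $F_4/F_0$ has order at most $2$. It is generated by the image of any $z$ with $q(z)\ne0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We have $R_{13}=\pi_{13}^s$, and every framed manifold of odd dimension is framed bordant to a homotopy sphere \cite{KM}. The element $a_2\beta_1$ dies in $T^2$, and it equals $c_0\nu\beta_1$ on the bottom cell. If $3\nmid p$, then $3\nmid c_0$, so $c_0\nu\beta_1$ generates $R_{13}$.

(2) and (3). Since $R_5=0$, we have $F_4=F_3$. Since $R_{11}=0$, the kernel of $q$ is the image of $R_{13}(T^0)$. So $F_4/F_0$ is a quotient of $\operatorname{im}q$.

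For odd $p$ we have $T_2^3=\Sigma^4C\eta$. As $R_7=0$, the target of $q$ is $R_9/\eta R_8=0$.

For even $p$ we have $T_2^3=S^4\vee S^6$, and the target of $q$ is $R_9$. The cell $e_2$ is attached to $e_1$ by $\eta$. Hence $\operatorname{im}q$ is annihilated by $\eta$, and lies in $\{0,\nu^3\}$ by (R2). This proves (3). If $4\mid p$, then $c_2$ is odd, so $q(a_4\nu^2)=c_2\nu^3\ne0$. But $a_4\nu^2$ dies in $T^4$, so $F_4=F_0$.
\end{proof}

\begin{proposition}\label{upper}
The group $\Omega/F_4$ is $\Z_2$ if $p\equiv0,5,7\pmod8$, and is zero otherwise.
\end{proposition}

\begin{proof}
By exactness, $\Omega/F_4$ is the kernel of
$$\partial:R_{13}(T/T^4)\to R_{12}(T^4).$$

\emph{Step 1: the source of $\partial$.} By (R1) it is $\pi_{13}(T_5^7)$. For odd $p$, Lemma \ref{cells} identifies this with $(\Z_{24}\oplus\Z_2)/\langle(c_5,1)\rangle$. For even $p$ it is $\pi_3(C\eta)/\langle c_5\nu\rangle$, where $\pi_3(C\eta)=\Z_{12}$ because $\eta^3=12\nu$. In both cases it is cyclic, generated by $\nu$ on the cell $e_5$, of order
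$$d=2\gcd(c_5,12)\quad(p\text{ odd}),\qquad d=\gcd(c_5,12)\quad(p\text{ even}).$$
The map $\partial$ sends the generator to $\pm a_5\nu$. It remains to find the order of $a_5\nu$ in $R_{12}(T^4)$.

\emph{Step 2: the prime $3$.} Suppose that $3\mid d$, that is, $p\equiv2\pmod3$. Then $c_1$ and $c_3$ are prime to $3$. Localize at $3$. Since $\pi_1^s$ and $\pi_5^s$ now vanish, $T^4$ splits as the wedge of $e_0\cup e_2\cup e_4$ and $e_1\cup e_3\simeq\Sigma^2C\alpha_1$. The second component of $a_5$ projects to $\pm\alpha_1$ on $e_3$. By \eqref{brackets}, the second component of $a_5\nu$ is $\pm\beta_1$ on $e_1$. This is nonzero in $R_{12}(\Sigma^2C\alpha_1)$, because $R_7=0$. Hence $\ker\partial$ has no $3$-torsion. For the rest of the proof we localize at $2$.

\emph{Step 3: the cells $e_0$ and $e_1$ can be ignored.} We claim that $R_{12}(T^4)\to R_{12}(T_2^4)$ is injective on torsion. Its kernel is the image of $R_{12}(T^1)\to R_{12}(T^4)$, a map which is rationally injective. So it suffices to show that the torsion of $R_{12}(T^1)$ dies in $T^4$.

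For odd $p$ we have $T^1=C\eta$. For $E=R$ and for $E=ko$ there is an exact sequence
$$0\to E_{12}\to E_{12}(C\eta)\to E_{10}\to0.$$
By (R3) and Wood's equivalence $ko\wedge C\eta\simeq ku$, the group $R_{12}(C\eta)$ embeds in $\pi_{12}(ku)$. So it has no torsion.

For even $p$ we have $R_{12}(T^1)=R_{12}\oplus R_{10}$. By (R2), its torsion elements are $(0,\eta z)$ with $z\in R_9$. As $R_{12}$ is torsion-free, $\nu z=0$. Thus $(0,\eta z)=a_2z$, which dies in $T^2$. The claim follows.

\emph{Step 4: the prime $2$.} Put $X=\Sigma^{-4}T_2^4=S^0\cup e^2\cup e^4$, and let $a\in\pi_5(X)$ be the image of $a_5$. By Step 3 we need the order of $a\nu$ in $R_8(X)$. We use Lemma \ref{cells} for both $T_2^4$ and $T_3^5$.

Let $p$ be even. Then $X=(S^0\vee S^2)\cup e^4$, and $a$ is trivial on the top cell. Since $\pi_5^s=0$, it equals $c_3\nu$ on $S^2$. The map $R_8(S^0\vee S^2)\to R_8(X)$ is injective because $R_5=0$. So $a\nu=c_3\nu^2$ has order $2$ if $c_3$ is odd, and vanishes otherwise.

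Let $p$ be odd. Then $X$ is the union of $C\eta$ and $C(c_2\nu)$ along $S^0$. Since $R_7=R_5=0$, the bottom cell gives an injection $R_8\to R_8(X)$. Since $\pi_5^s=0$, the projection
$$\pi_5(X)\to\pi_5(S^2\vee S^4)=\pi_3^s\oplus\pi_1^s$$
is injective. It sends $a$ to $(c_3\nu,\eta)$. Choose $u\in\pi_2(C\eta)$ of degree $2$ on the top cell, and $v\in\pi_5(C(c_2\nu))$ projecting to $\eta$ on the top cell. By \eqref{brackets}, $u\nu^2=\epsilon$ in $R_8(X)$.
\begin{itemize}
\item If $p\equiv1\pmod4$, then $c_3$ is odd. From $2a=c_3u\nu$ we get $2a\nu=\epsilon$. So $a\nu$ has order $4$.
\item If $p\equiv3\pmod4$, then $c_3$ is even and $c_2$ is odd. Now $a=\frac{c_3}2u\nu+v$, and $v\nu=\epsilon$ by \eqref{brackets}. So $a\nu=(\frac{c_3}2+1)\epsilon$.
\end{itemize}

Reading $c_3$ and $c_5$ from Lemma \ref{cells}, we obtain the following $2$-primary orders.
$$\begin{array}{c|cccccccc}
p\bmod8&0&1&2&3&4&5&6&7\\ \hline
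\gcd(c_3,4)&1&1&2&4&1&1&4&2\\
\gcd(c_5,4)&4&2&1&1&2&4&1&1\\ \hline
\text{order of the source of }\partial&4&4&1&2&2&8&1&2\\
\text{order of }a\nu&2&4&1&2&2&4&1&1\\ \hline
\text{order of }\ker\partial&2&1&1&1&1&2&1&2
\end{array}$$
The last row proves the proposition.
\end{proof}

\section{A change of smooth structure}\label{smooth}

This section is needed only for $p\equiv2\pmod4$. We use smoothing theory \cite[Essays I and IV]{KiSi}. For a smooth manifold $N$ of dimension at least $5$, concordance classes of smooth structures on $N$ correspond to $[N,\mathrm{TOP/O}]$. The correspondence is compatible with restriction to open sets and with products with $\mathbb R^k$. A concordance given near a closed set extends over $N$, after shrinking the neighbourhood. Finally, $\pi_k(\mathrm{TOP/O})=\Theta_k$ for $k\ge5$.

\begin{proposition}\label{resmooth}
For even $p$ there is a smooth manifold $M_p^*$, homeomorphic to $M_p$, whose class lies in $F_4$ and generates $F_4/F_0$.
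\end{proposition}

\begin{proof}
Let $\Sigma^9$ be a framed homotopy sphere representing $\nu^3$. By \cite{KM}, the map $\Theta_{10}\to\pi_{10}(\mathrm{G/O})$ is injective and $\Theta_{12}=0$. Since $\nu^3\eta=0$, the first fact gives $\Sigma^9\circ\eta=0$ in $\pi_{10}(\mathrm{TOP/O})$.

Collapse the $7$-skeleton of a minimal cell structure on $M_p$ to get a map
$$M_p\to Q=S^9\cup e^{11}\cup e^{13}.$$
By the preceding paragraph, $\Sigma^9:S^9\to\mathrm{TOP/O}$ extends over $Q$. Let $M_p^*$ be the smoothing classified by the composite $M_p\to\mathrm{TOP/O}$. It has $p_1=p$, by the topological invariance of rational Pontrjagin classes \cite{Novikov}. Taking for $f$ the bundle projection to $\CP^3$, we get an element $z\in R_{13}(T^3)$ that maps to $[M_p^*]$.

Choose a projective line in $\CP^3$ disjoint from the $2$-skeleton, and let $Y\subset M_p$ be its preimage. As $p$ is even, $Y\cong S^2\times S^7$. The normal bundle $2L$ of the line is trivial as a real bundle, so $Y$ has a neighbourhood $Y\times\mathbb R^4$. Since $Y$ is dual to $x^2$, it generates $H_9(M_p)$. Hence $Y\to Q$ is homotopic to a map of degree one onto $S^9$. After a concordance we may therefore assume that, near $Y$, the structure of $M_p^*$ is $(Y\#\Sigma^9)\times\mathbb R^4$.

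By the Pontrjagin--Thom construction, $q(z)\in R_9$ is the string bordism class of the transverse preimage $Y\#\Sigma^9$ of the line. This manifold is simply connected and has $H^3=0$, so its string structure is unique once it is oriented. As $S^2\times S^7$ bounds, $q(z)=\nu^3\ne0$. Now apply Proposition \ref{lower} (3).
\end{proof}

\section{Proofs of Theorem \ref{main} and Corollary \ref{cor}}\label{proofs}

\begin{lemma}\label{coset}
Let $M$ and $M'$ be cohomology $\CP^3\times S^7$'s with $p_1=p$, and suppose that $[M]-[M']\in F_4$. Then they are homeomorphic. If $p\not\equiv2\pmod4$, then $M$ is diffeomorphic to some $M'\#\Sigma^{13}$, and to $M'$ itself if also $3\nmid p$.
\end{lemma}

\begin{proof}
Let $p\not\equiv2\pmod4$. Proposition \ref{lower} gives $[M]=[M'\#\Sigma^{13}]$ for some $\Sigma^{13}$, which can be taken standard if $3\nmid p$. Apply Proposition \ref{unique}, and recall that $M'\#\Sigma^{13}$ is homeomorphic to $M'$.

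Let $p\equiv2\pmod4$. Then $\Omega=F_4$ by Proposition \ref{upper}. By \eqref{model} and Propositions \ref{lower} and \ref{resmooth}, every element of $\Omega$ has the form $[M_p\#\Sigma^{13}]$ or $[M_p^*\#\Sigma^{13}]$. By Proposition \ref{unique}, both $M$ and $M'$ are homeomorphic to $M_p$.
\end{proof}

\begin{lemma}\label{delta}
$\delta(M)=0$ if and only if $[M]\in F_4$.
\end{lemma}

\begin{proof}
If $f$ deforms into $\CP^4$, then $[M]$ comes from $R_{13}(T^4)$. Conversely, if $[M]\in F_4$, then $M$ is homeomorphic to $M_p$ by Lemma \ref{coset}, so $\delta(M)=0$.
\end{proof}

\begin{proof}[Proof of (1), (2) and (3) of Theorem \ref{main}]
A homeomorphism preserves $\delta$, and it preserves $p_1$ by \cite{Novikov}. Conversely, suppose that $p_1$ and $\delta$ agree. Since $\Omega/F_4$ has order at most $2$, Lemma \ref{delta} gives $[M]-[M']\in F_4$. All three statements now follow from Lemma \ref{coset}.
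\end{proof}

\begin{proof}[Proof of (4) of Theorem \ref{main}]
Put $p=p_1(M)$ and $p'=p_1(M')$. Let $h:M\to M'$ be a homotopy equivalence. Then $\delta(M)=\delta(M')$. Since $f:M\to\CP^\infty$ is $7$-connected, the inclusion of $\CP^2$ lifts to a map $i:\CP^2\to M$. The group $\widetilde{KO}(\CP^2)\cong\Z$ is generated by $L$, so $i^*TM$ and $i^*h^*TM'$ are stably $pL$ and $p'L$. They are stably fibre homotopy equivalent, because the stable fibre homotopy type of the tangent bundle is a homotopy invariant \cite{Atiyah}. As $L$ has order $24$ in $J(\CP^2)$ \cite{AW}, we get $p\equiv p'\pmod{24}$.

Conversely, let $p'=p+24k$ and $\delta(M)=\delta(M')$. By Lemma \ref{petrie}, the bundle $\mathcal N_M-kf^*\zeta$ is stably fibre homotopy equivalent to $\mathcal N_M$. It is therefore the target bundle of a degree one normal map to $M$. Simply connected surgery has no obstruction in odd dimensions \cite{Browder}. So there is a closed smooth manifold $N$ with a homotopy equivalence $N\to M$ that pulls this bundle back to $\mathcal N_N$. Then $p_1(N)=p+24k=p'$ and $\delta(N)=\delta(M')$. By (1), $N$ is homeomorphic to $M'$.
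\end{proof}

\begin{proof}[Proof of (5) of Theorem \ref{main}]
The manifold $M_p$ realizes $(p,0)$. By Proposition \ref{exist} and Lemma \ref{delta}, the pair $(p,1)$ occurs if and only if $\Omega\ne F_4$. Apply Proposition \ref{upper}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Suppose that $p_1(M)\not\equiv0,5,7\pmod8$, as is automatic in (S5). By item (5) of the theorem, $\delta$ vanishes on $M$ and on every $M'$ with $p_1(M')\equiv p_1(M)\pmod{24}$. So items (1)--(4) give (S1)--(S4), and item (3) also gives (S5).

If $p\equiv0,5,7\pmod8$, choose $M$ with invariants $(p,1)$ and take $M'=M_p$. These have the same $p_1$, but $M$ is not homotopy equivalent to $M'$, and hence not to any $M'\#\Sigma^{13}$.
\end{proof}

\section{The $S^1$ quotient of $G_2$}\label{G2}

For $p=0$ a counterexample can be named explicitly. The following argument uses neither Proposition \ref{upper} nor the brackets \eqref{brackets}, so it also serves as a check on the first column of the table in Section \ref{filt}.

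\begin{proposition}
Let $S^1$ be a circle subgroup of the compact Lie group $G_2$. Surgery on $G_2/S^1$ produces a cohomology $\CP^3\times S^7$ that has $p_1=0$ and is not homotopy equivalent to $M_0$.
\end{proposition}

\begin{proof}
For $p=0$, the group $\Omega$ is the $13$-dimensional string bordism group of $\CP^\infty$. Passing to the total space of the circle bundle defines a homomorphism $t:\Omega\to R_{14}=\Z_2$. By Proposition \ref{lower}, $F_4=F_0$ is a quotient of $\Z_3$. Hence $t(F_4)=0$.

The right-invariant framing of $G_2$ descends to a trivialization of $T(G_2/S^1)\oplus\mathbb R$. With the bundle $G_2\to G_2/S^1$, this defines a class $\omega\in\Omega$, and $t(\omega)$ is the class of $G_2$ with its invariant framing. That class is $\kappa$, by a theorem of Wood \cite{Wood}; see also \cite{Minami}. It is nonzero in $R_{14}$ by (R1), so $\omega\notin F_4$.

By Proposition \ref{exist}, $\omega=[M]$ for a cohomology $\CP^3\times S^7$ with $p_1(M)=0$. Since $\omega\notin F_4$, the map $M\to\CP^\infty$ does not deform into $\CP^4$. Thus $\delta(M)=1$, whereas $\delta(M_0)=0$.
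\end{proof}

\end{document}
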